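\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\title[One-dimensional sheaves on projective space]{The nef cone of the moduli space of one-dimensional sheaves on projective space}
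\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the nef cone of Simpson's moduli space of semistable sheaves on $\PP^n$ with Hilbert polynomial $dm+\chi$, for all $n\geq 2$, $d\geq 3$ and $\chi$. Although this space is in general reducible and singular, it has Picard number two and the same nef cone as the moduli space of plane sheaves. The main step is an effective form of the construction of the moduli space: semistability of a sheaf $F$ is detected by the Kronecker module $(H^0(F),H^0(F(1)))$ once $\chi\geq d(d-2)/2$, and this bound is sharp. As an application, we decide when two of these spaces with the same $n$ and $d\geq4$ are isomorphic.
\end{abstract}

\maketitle

\section{Introduction}

Simpson \cite{Si} constructed projective moduli spaces of semistable pure sheaves. Their polarization depends on two sufficiently large integers $b\gg a\gg0$, and the same is true in the construction of \'Alvarez-C\'onsul and King \cite{ACK}. This leaves open which line bundles on the moduli space are ample. For one-dimensional sheaves on $\PP^2$ the answer was found by Woolf \cite{Wo}, and for Euler characteristic one also by Choi and Chung \cite{CC2}, using Bridgeland wall-crossing on the surface. On $\PP^3$ the moduli spaces are reducible already for the Hilbert polynomials $3m+1$ and $4m+1$ (\cite{FT,CCM}). To our knowledge, neither the Picard number nor the nef cone has been determined in general when $n\geq 3$. We determine both.

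We work over $\CC$. Let $\bM_n=\bM_n(d,\chi)$ be the moduli space of semistable sheaves on $\PP^n$ with Hilbert polynomial $dm+\chi$. We take all of its components, with the reduced structure. We call $d$ the multiplicity and $\mu=\chi/d$ the slope. A class $u\in K(\PP^n)$ with $\chi(u\otimes F)=0$ for $F\in\bM_n$ defines a line bundle $\lambda(u)$ on $\bM_n$ (\cite[\S 8.1]{HL}). Its pull-back to the base of a family $\cF$ is $\det Rp_*(\cF\otimes u)$, where $p$ is the projection to the base. Put
$$
A:=\lambda(\cO_\Lambda),\qquad D:=\lambda\bigl(\chi\,\cO(1)-(\chi+d)\,\cO\bigr),\qquad
\Theta:=\frac1d D-\frac{\mu(\mu+1)}{2}A,
$$
where $\Lambda$ is a linear subspace of codimension two. The class $A$ is the pull-back of the hyperplane class by the Chow morphism, which sends a sheaf to the Chow form of its support cycle. For $\chi=0$, the class $\Theta$ is the usual theta class.

\begin{defi}\label{def:nu}
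Let $\varepsilon\in[0,\frac d2]$ be the distance from $\chi$ to the set $\binom d2+d\ZZ$, and let
$$\nu:=\frac{d-1}{2}-\frac{\varepsilon}{d}.$$
\end{defi}

\begin{theo}\label{mainthm}
Let $n\geq2$ and $d\geq3$. Then $\bM_n(d,\chi)$ has Picard number two, and its nef cone is spanned by $A$ and
$$
B=\Theta+\frac{\nu(\nu+1)}{2}A.
$$
Both extremal rays contain semiample line bundles.
\end{theo}

The proof has two parts. The first shows that $B$ is nef. Let $W=H^0(\PP^n,\cO(1))$ and let $\kappa(F)$ be the Kronecker module $W\otimes H^0(F)\to H^0(F(1))$. When $H^0(F)\neq0$, it is \emph{semistable} if
$$\frac{\dim WU}{\dim U}\geq \frac{h^0(F(1))}{h^0(F)}$$
for all subspaces $0\neq U\subset H^0(F)$. It is \emph{stable} if moreover equality occurs only for $U=H^0(F)$.

\begin{theo}\label{thm:kron}
Let $F$ be a pure sheaf on $\PP^n$ with Hilbert polynomial $dm+\chi$, where $n\geq 2$, $d\geq3$ and $\chi\geq d(d-2)/2$. Then $F$ is semistable if and only if $H^1(F)=0$ and $\kappa(F)$ is semistable. The statement is false for every $0<\chi<d(d-2)/2$.
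\end{theo}

This is an optimal version, in dimension one and for two consecutive degrees, of the comparison of semistability in \cite{ACK}. It follows from an inequality for $\dim WU$ (Proposition \ref{prop:growth}), which takes the place of the bound on the largest Bridgeland wall. The second part shows that a line bundle on $\bM_n$ is determined numerically by its restriction to $\bM_2$. It uses torus actions and needs no description of the components of $\bM_n$.

\begin{rema}\label{rem:simpson}
Let $P(m)=dm+\chi$ and $a<b$. By Theorem \ref{mainthm} and \eqref{eq:simpson}, Simpson's line bundle $\lambda(P(a)\cO(b)-P(b)\cO(a))$ is ample on $\bM_n$ if and only if
$$(\mu+a)(\mu+b)>\nu(\nu+1).$$
In this range it is then also ample on the moduli space of sheaves with Hilbert polynomial $P$ on any closed subscheme of $\PP^n$.
\end{rema}

For $n=2$, Theorem \ref{mainthm} recovers the nef cones of \cite{Wo,CC2}, which we do not assume. We do use the following theorem of Le Potier \cite{LP}: \emph{$\bM_2$ is a projective space if $d\leq2$; if $d\geq3$, it is irreducible and normal, and $\Pic(\bM_2)$ is free of rank two and generated by line bundles $\lambda(u)$.}

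In \S3 we study the fibers of the contraction given by $B$. We deduce that, for $d\geq4$, the spaces $\bM_n(d,\chi)$ and $\bM_n(d,\chi')$ are isomorphic if and only if $\chi\equiv\pm\chi'\pmod d$ (Corollary \ref{cor:iso}). On the plane this is a theorem of Woolf \cite{Wo}.

\section{Proof of Theorem \ref{mainthm}}

\subsection{Kronecker modules of one-dimensional sheaves}
Let $F$ be a pure one-dimensional sheaf. Choose $x,y\in W$ with no common zero on its support, and let $\pi=[x:y]$ be the resulting finite map from the support to $\PP^1$. Then $\pi_*F$ is a vector bundle whose rank is the multiplicity of $F$. The subsheaves of $F$ correspond to the subsheaves of $\pi_*F$ preserved by all multiplications $w:\pi_*F\to\pi_*F(1)$, $w\in W$. We start with a standard bound (cf.\ \cite{CC1}).

\begin{lemm}\label{lem:h0}
Let $F$ be a pure one-dimensional sheaf of multiplicity $e$.
\begin{enumerate}
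\item If $F$ is semistable and $\mu(F)>\frac{e-3}{2}$, then $H^1(F)=0$.
\item We have $h^0(F)\leq e\cdot\max\{\mu_{\max}(F),\frac{e-1}{2}\}$.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) Write $\pi_*F=\bigoplus\cO(a_i)$ with $a_1\geq\dots\geq a_e$. If $a_i\geq a_{i+1}+2$, the sum of the first $i$ summands is preserved by $W$ and destabilizes $F$. Hence $a_i\leq a_{i+1}+1$ for all $i$, and $\mu(F)\leq 1+a_e+\frac{e-1}{2}$. If $H^1(F)\neq0$, then $a_e\leq-2$, so $\mu(F)\leq\frac{e-3}{2}$.

(2) By the Harder--Narasimhan filtration we may assume that $F$ is semistable. If $\mu(F)>\frac{e-3}2$, apply (1). Otherwise apply (1) to the twist $F(j)$, $j>0$, with slope in $(\frac{e-3}{2},\frac{e-1}{2}]$, and use $h^0(F)\leq h^0(F(j))$.
\end{proof}

The next result says that a space of sections which grows slowly under multiplication by $W$ is almost contained in a subsheaf of small multiplicity. It is in the spirit of the linear Kneser theorem of \cite{HLX}.

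\begin{prop}\label{prop:growth}
Let $F$ be a pure one-dimensional sheaf, let $U\subset H^0(F)$ be a subspace and let $\delta=\dim WU-\dim U$. There is a saturated subsheaf $F'\subset F$, possibly zero, of multiplicity $e\leq\delta$ such that
$$
\dim U\leq \dim\bigl(U\cap H^0(F')\bigr)+\binom{\delta-e}{2}.
$$
\end{prop}
\begin{proof}
Let $E$ be the generic stalk of $\pi_*F$. It is a vector space over $K=\CC(t)$, $t=y/x$. We regard $U$ and $V:=x^{-1}WU$ as $\CC$-subspaces of $E$. The operators $w/x$, $w\in W$, are $K$-linear, include $1$ and $t$, and map $U$ into $V$. Call a $K$-subspace \emph{invariant} if all of them preserve it. An invariant subspace $E'$ is the generic stalk of a saturated subsheaf $F'$, and $H^0(F')=H^0(F)\cap E'$.

\smallskip
\emph{Step 1. A Harder--Narasimhan filtration.} For real $s\geq0$ and a $K$-subspace $E'\subset E$ put
$$\phi_s(E')=\dim_\CC(U\cap E')-s\dim_KE'.$$
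We have $\phi_s(E'+E'')+\phi_s(E'\cap E'')\geq\phi_s(E')+\phi_s(E'')$. Hence $\phi_s$ has a smallest maximizer $E^s(U)$.

Call $E'$ \emph{$s$-large} for $U$ if, for every nonzero quotient $K$-space $Q$ of $E'$, the image of $U\cap E'$ in $Q$ has $\CC$-dimension greater than $s\dim_KQ$. Equivalently, $\phi_s(E'')<\phi_s(E')$ for all $E''\subsetneq E'$. The space $E^s(U)$ is $s$-large. It contains every $s$-large $E'$, since otherwise
$$\phi_s(E'+E^s(U))-\phi_s(E^s(U))\geq\phi_s(E')-\phi_s(E'\cap E^s(U))>0.$$
It follows that $E^s(U)$ decreases with $s$, and that $E^s(U)=KU$ for $s<1$.

The function $s\mapsto\max\phi_s$ is a maximum of finitely many affine functions. It equals $\dim U$ at $s=0$, vanishes for large $s$, and has right derivative $-r(s)$, where $r(s)=\dim_KE^s(U)$. So $r$ is a right continuous step function, and for each $\sigma\geq0$
\begin{equation}\label{eq:int}
\dim U=\int_0^\infty r(s)\,ds=\dim(U\cap E^\sigma(U))+\int_0^\sigma\bigl(r(s)-r(\sigma)\bigr)ds.
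\end{equation}
Define $E^s(V)$ and $r'(s)=\dim_K E^s(V)$ in the same way.

\smallskip
\emph{Step 2. Comparison of the filtrations.} We claim that
\begin{equation}\label{eq:comp}
\tfrac wx\,E^s(U)\subset E^s(V)\quad(w\in W),\qquad E^s(U)\subset E^{s+1}(V).
\end{equation}
Every quotient of $\frac wxE^s(U)$ is a quotient of $E^s(U)$, and $\frac wxU\subset V$. Thus $\frac wxE^s(U)$ is $s$-large for $V$, which is the first inclusion.

For the second, let $\bar U$ be the image of $U\cap E^s(U)$ in a nonzero quotient $Q$ of $E^s(U)$. By largeness, $\bar U$ spans $Q$ over $K$. This implies
$$\dim_\CC(\bar U+t\bar U)\geq\dim_\CC\bar U+\dim_KQ.$$
Indeed, if $\dim_KQ=1$, it holds because $t$ is transcendental over $\CC$. The general case follows by induction, on intersecting with a line spanned by an element of $\bar U$ and passing to the quotient. Since $U+tU\subset V$, the space $E^s(U)$ is $(s+1)$-large for $V$.

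\smallskip
\emph{Step 3. The estimate.} Let $\sigma\geq0$ be the smallest number for which $E^\sigma(U)$ is invariant. Let $F'$ be the corresponding subsheaf and $e=r(\sigma)$. Either $\sigma=0$ or $\sigma\geq1$. By \eqref{eq:comp}, $r'(s)\geq r(s)$ for all $s$, strictly so for $s<\sigma$, and $r'(s)\geq r(s-1)$ for $s\geq1$. Hence for all $\tau\geq1$
$$
\delta=\int_0^\tau(r'-r)\,ds+\int_\tau^\infty(r'-r)\,ds\geq\min\{\tau,\sigma\}+\int_{\tau-1}^\tau r(s)\,ds.
$$
Taking $\tau=1$ gives $\delta\geq r(0)\geq e$, and $\delta\geq r(0)+1$ if $\sigma>0$. For an integer $1\leq i<\sigma$, take $\tau$ slightly larger than $i$, so that $r(\tau)=r(i)$. This gives $\delta>i+r(i)$. Therefore $r(i)\leq\delta-1-i$ for all integers $0\leq i<\sigma$, and
$$
\int_0^\sigma\bigl(r(s)-e\bigr)ds\leq\sum_{0\leq i<\sigma}(\delta-e-1-i)\leq\binom{\delta-e}{2}.
$$
Now apply \eqref{eq:int}.
\end{proof}

\begin{coro}\label{cor:kron}
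Let $F$ be semistable of multiplicity $d\geq1$ and slope $\mu>0$, with $\mu\geq\frac{d-2}{2}$. Then $H^1(F)=0$ and $\kappa(F)$ is semistable. If $F$ is stable and $\mu>\frac{d-2}2$, then $\kappa(F)$ is stable.
\end{coro}
\begin{proof}
By Lemma \ref{lem:h0}, $H^1(F)=H^1(F(1))=0$. With $U\neq0$ and $\delta$ as above, we must show that $\dim U\leq\delta\mu$. If $\delta\geq d$, then $\dim U\leq d\mu\leq\delta\mu$, and equality forces $U=H^0(F)$. If $\delta\leq d-1$, then $\frac{e-1}2$ and $\frac{\delta-e-1}{2}$ are at most $\frac{d-2}2$. Proposition \ref{prop:growth} and Lemma \ref{lem:h0} give
$$
\dim U\leq h^0(F')+\binom{\delta-e}{2}\leq e\mu+(\delta-e)\mu .
$$
In particular $\delta>0$. If $F$ is stable and $\mu>\frac{d-2}{2}$, the estimate of the first term is strict when $e>0$, and that of the second is strict when $\delta>e$.
\end{proof}

\subsection{Determinant line bundles and test curves}\label{sec:det}
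By semistable reduction (\cite[Theorem 2.B.1]{HL}), each curve in $\bM_n$ is dominated by a smooth projective curve $\Gamma$ carrying a family $\cF$ of semistable sheaves. By the Riemann--Roch theorem, $q(m)=\deg\det Rp_*\cF(m)$ is a polynomial of degree at most two. Quadratic interpolation gives
\begin{equation}\label{eq:q}
A\cdot\Gamma=q'',\qquad\Theta\cdot\Gamma=-q(-\mu).
\end{equation}
The degree of any $\lambda(u)$ is a linear functional of $q$ which vanishes on $P(m)=dm+\chi$. So $\lambda(u)$ is numerically a combination of $A$ and $\Theta$. For example,
\begin{equation}\label{eq:simpson}
\lambda\bigl(P(a)\cO(b)-P(b)\cO(a)\bigr)\equiv d(b-a)\Bigl(\Theta+\frac{(\mu+a)(\mu+b)}{2}A\Bigr).
\end{equation}

Twisting gives $\bM_n(d,\chi)\cong\bM_n(d,\chi+d)$, and the duality $F\mapsto F^D=\mathcal{E}xt^{n-1}(F,\omega_{\PP^n})$ gives $\bM_n(d,\chi)\cong\bM_n(d,-\chi)$ (\cite{Ma}). These operations replace $q(m)$ by $q(m+1)$ and $q(-m)$ respectively. By \eqref{eq:q} they preserve the numerical classes $A$, $\Theta$ and $B$. Using them, we can arrange that
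\begin{equation}\label{eq:normal}
\chi=\binom d2-\varepsilon,\qquad\text{so that}\quad\mu=\nu\geq\frac{d-2}2\quad\text{and}\quad dB=D.
\end{equation}

\begin{prop}\label{prop:rays}
Let $d\geq3$. The rays of $A$ and $B$ contain semiample line bundles. There are curves $\Gamma_A,\Gamma_B\subset\bM_2$ with $A\cdot\Gamma_A=0$, $B\cdot\Gamma_B=0$ and $A\cdot\Gamma_B=1$.
\end{prop}
\begin{proof}
The class $A$ is globally generated, and for $\Gamma_A$ we take a curve in the Picard variety of a smooth plane curve of degree $d$.

Assume \eqref{eq:normal}. Semistable Kronecker modules $W\otimes V_0\to V_1$ of dimension $(\chi,\chi+d)$ have a projective moduli space $\bN$, on which $(\det V_1)^{\chi}\otimes(\det V_0)^{-\chi-d}$ is ample (\cite{Ki}). By Corollary \ref{cor:kron} and base change, $F\mapsto\kappa(F)$ defines a morphism
$$\Phi:\bM_n\longrightarrow\bN,$$
and $D$ is the pull-back of this ample class.

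For $\Gamma_B$ we use a pencil with assigned base points, as in \cite{CC2}. Take a general pencil of plane curves $C$ of degree $d$, and let $Z$ consist of $\varepsilon$ of its base points. Since $d\geq3$, all members are integral, so the sheaves $I_{Z,C}(d-2)$ are stable. They form a family
$$
0\to\cO_{\PP^2}(-2)\boxtimes\cO_{\PP^1}(-1)\to I_{Z,\PP^2}(d-2)\boxtimes\cO_{\PP^1}\to\cF\to0.
$$
Here $q(m)=\chi(\cO_{\PP^2}(m-2))=\binom m2$. Thus $A\cdot\Gamma_B=1$, and $D\cdot\Gamma_B=0$ because $q(0)=q(1)=0$.
\end{proof}

In particular, for $d\geq3$ the class $A$ is nonzero, nef and not ample on $\bM_2$. By Le Potier's theorem, $A$ and $\Theta$ are therefore a basis of $N^1(\bM_2)_{\mathbb Q}$. It also follows that, for all $d$, a numerically trivial line bundle on $\bM_2$ is trivial.

\begin{proof}[Proof of Theorem \ref{thm:kron}]
One direction is Corollary \ref{cor:kron}. Suppose that $H^1(F)=0$ and that $F$ is unstable. Its maximal destabilizing subsheaf $F'$ has $H^1(F')=0$ by Lemma \ref{lem:h0}, so $H^0(F')$ destabilizes $\kappa(F)$.

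Now let $0<\mu<\frac{d-2}2$. Twist and dualize the family over $\Gamma_B$ so that its members have slope $\mu$. Then $D\cdot\Gamma_B=\frac d2(\mu(\mu+1)-\nu(\nu+1))<0$. If all members had $H^1(F)=0$ and $\kappa(F)$ semistable, this degree would be nonnegative by \cite{Ki}.
\end{proof}

\subsection{Picard number of the space $\bM_3$}
The group $G=\mathrm{SL}_{n+1}$ acts on $\bM_n$. Let $\bP\subset\bM_n$ be the \emph{planar locus}. It is the image of the $\bM_2$-bundle $\widetilde\bP$ over the Grassmannian of planes which parametrizes a plane together with a sheaf on it. We write $\cL\equiv0$ for numerical triviality.

\begin{lemm}\label{lem:planar}
Let $n\geq3$, and let $\cL$ be a line bundle on $\bM_n$ with $\cL\equiv0$ on $\bM_2$. Assume that $\cL$ has degree zero on some curve in $\widetilde\bP$ which is not contained in a fiber, or that $d\geq3$. Then $\cL\equiv0$ on $\bP$.
\end{lemm}
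\begin{proof}
The pull-back of $\cL$ to $\widetilde\bP$ is trivial on the fibers. So it comes from the Grassmannian, whose Picard group is $\ZZ$. This proves the first case.

Let $d\geq3$. Let $Q\subset\PP(H^0(\cO_{\PP^1}(d))^{n+1})$ be the open set of morphisms $f:\PP^1\to\PP^n$ for which $f_*\cO(\chi-1)$ is semistable. It contains all $f$ which are birational onto their image. The pull-back of $\cL$ to $Q$ is $\cO(k)$ for some $k$.

Consider the subspace $\PP^{3d+2}$ of maps to a fixed plane. The triples of forms with a common zero have codimension two. Those which factor through a map $\PP^1\to\PP^1$ of degree $j$, $2\leq j\leq d$, form a set of dimension at most $3d/j+2j\leq3d$. So a general line of this subspace lies in $Q$, and $k=0$. Now compose one birational $f:\PP^1\to\PP^2$ with a general pencil of linear maps $\CC^3\to\CC^{n+1}$, all of which are injective. This gives a line in $Q$, and a curve in $\widetilde\bP$ along which the plane moves. The first case applies.
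\end{proof}

Since $\bM_n$ need not be normal, we take some care in defining the weights of a line bundle.

\begin{lemm}\label{lem:weight}
Let $\cL$ be a line bundle on $\bM_n$ and $\rho$ a one-parameter subgroup of $G$. There is a locally constant function $w$ on the $\rho$-fixed locus with the following properties.
\begin{enumerate}
\item $\cL$ has degree zero on the closure of a nontrivial $\rho$-orbit if and only if $w$ takes the same value at its two endpoints.
\item $w$ vanishes on every closed $G$-invariant subset on which $\cL\equiv0$.
\end{enumerate}
\end{lemm}
\begin{proof}
As $G$ has trivial Picard group and no characters, a line bundle on a normal irreducible $G$-variety has a unique linearization (\cite[\S2]{KKLV}). Let $w(z)$ be the weight of $\rho$ at $z$ for the linearization on the orbit $Gz$. By uniqueness, it equals the weight at every point over $z$ in the normalization of $\bM_n$, or of any $G$-invariant closed subvariety containing $z$. This gives local constancy and (1).

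For (2), let $X$ be the normalization of $\overline{Gz}$ and assume $\cL\equiv0$ on $X$. Any two fixed points of $X$ lie on a connected $\rho$-invariant curve, namely the limit of a connected curve through both. So the weight is the same at all fixed points of $X$. It is zero on a closed $G$-orbit, since $\cL$ is trivial there.
\end{proof}

Let $\rho_i$ be the $\CC^*$-action on $\PP^n$ which multiplies $x_i$ by $t$. A power of it lifts to $G$, and we write $w_i$ for the resulting weight function. If a torus of $\mathrm{GL}_{n+1}$ fixes a point of $\bM_n$, the corresponding polystable sheaf has an equivariant structure. Indeed, the torus fixes the class of each stable summand, so an extension of it by $\CC^*$ acts on the summand, and such an extension splits.

The next proof adapts Hitchin's use of the $\CC^*$-action on Higgs bundles \cite{Hi}.

\begin{prop}\label{prop:three}
Let $d\geq1$. Every morphism from $\bM_3$ to an abelian variety is constant. In particular $\bM_3$ is connected. If a line bundle $\cL$ satisfies $\cL\equiv0$ on $\bP$, then $\cL\equiv0$ on $\bM_3$.
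\end{prop}
\begin{proof}
We use induction on $d$. Let $\bX$ be the union of $\bP$ and the strictly semistable locus.

\smallskip
\emph{Step 1. Both assertions hold on $\bX$.} Let $d_0=d/\gcd(d,\chi)$, and write $\bM(e)=\bM_3(e,e\mu)$ for multiples $e$ of $d_0$. The strictly semistable locus is the union of the images of $\bM(e)\times\bM(d-e)$, $0<e<d$, and each image meets $\bP$. A morphism to an abelian variety is constant on these images by induction. It is constant on $\bM_2$, whose Picard group is countable, and so on $\bP=G\cdot\bM_2$.

The pull-back of $\cL$ to a product of spaces $\bM(e)$ with $e<d$ is numerically an exterior product. This is because each factor maps constantly to the Picard scheme of any smooth curve. Let $\cL_e$ be the numerical class of the pull-back of $\cL$ to $\bM(e)$ under $F\mapsto F\oplus F''$. It does not depend on $F''$, and $\cL_e\equiv0$ on the sheaves in a fixed plane.

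Take a complete curve of planar sheaves $F_b\in\bM(d_0)$ along which the plane moves. The sheaves $F_b^{\oplus d/d_0}$ are planar, so $\cL_{d_0}$ has degree zero on this curve. Hence $\cL_e$ has degree zero on the curve $F_b^{\oplus e/d_0}$. By Lemma \ref{lem:planar} and induction, $\cL_e\equiv0$. Thus $\cL\equiv0$ on $\bX$, and $w_3=0$ on $\bX$.

\smallskip
\emph{Step 2. The action $\rho_3$.} Let $H=\{x_3=0\}$ and $v=[0:0:0:1]$. Let $\bC\subset\bM_3$ be the closed set of sheaves supported set-theoretically in $H$. The supports of the sheaves on a curve in $\bM_3$ sweep out at most a surface. After translating by $G$ they avoid $v$, and then the limit of the curve as $t\to0$ is an invariant cycle in $\bC$. So it suffices to show that $\cL$ has degree zero on all invariant curves in $\bC$.

Embed $\bM_3$ equivariantly in the projective space of lines in $R=\bigoplus R_j$, where $t$ acts on $R_j$ by $t^j$. A fixed point $z\in\PP(R_c)$ is said to have \emph{level} $c$. For $z\in\bC$ put
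$$
U_z=\{F\in\bM_3:\lim_{t\to\infty}t\cdot F=z\}=\bM_3\cap\bigl(\PP(\CC z\oplus R_{<c})\setminus\PP(R_{<c})\bigr).
$$
This is an affine cone with vertex $z$. It lies in $\bC$, because points outside $H$ tend to $v$.

\smallskip
\emph{Step 3. If $z\in\bC\setminus\bX$ is fixed, then $\dim U_z\geq2$.} The point $z$ is a stable sheaf $F$ on $\PP^3\setminus\{v\}$, the total space of $\cO_H(1)$. So $F$ is given by a sheaf $E$ on $H$ with a map $\varphi:E\to E(1)$, and $t$ acts by scaling $\varphi$. The equivariant structure gives $E=\bigoplus E_i$ with $\varphi(E_i)\subset E_{i+1}(1)$. Let $d_i$ be the multiplicity of $E_i$. The indices with $d_i>0$ form an interval, since $F$ is indecomposable. There are at least two of them, since $F$ is not planar. Moreover $d\geq3$: if $d=2$, both summands are line bundles on one line and $F$ is planar.

We have an equivariant exact triangle
$$R\Hom_{\PP^3}(F,F)\to R\Hom_H(E,E)\to R\Hom_H(E,E(1)).$$
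Here $R\Hom(E_i,E_j)$ has weight $i-j$ and $R\Hom(E_i,E_j(1))$ has weight $i-j+1$. Both have Euler characteristic $-d_id_j$. The space $\Hom(F,F)$ has weight zero, and $\Ext^3(F,F)=\Hom(F,F(-4))^*=0$. So the parts of negative weight satisfy
$$
\dim\Ext^1(F,F)_{<0}-\dim\Ext^2(F,F)_{<0}=\sum_{j>i}d_id_j-\sum_{j>i+1}d_id_j=\sum_id_id_{i+1}\geq d-1.
$$
The moduli scheme is formally at $z$ the zero locus of an equivariant obstruction map $\Ext^1(F,F)\to\Ext^2(F,F)$ (cf.\ \cite[\S2.A, \S4.5]{HL}). The set $U_z$ is cut out by its restriction to $\Ext^1(F,F)_{<0}$, which takes values in $\Ext^2(F,F)_{<0}$. Hence $\dim U_z\geq d-1\geq2$.

In particular, each fixed point of $\bC\setminus\bX$ is joined by an orbit closure to one of lower level. So every point of $\bM_3$ is joined to $\bX$ by a chain of rational curves. This proves the assertion on abelian varieties.

\smallskip
\emph{Step 4. Induction on the level.} We show that $w_3$ vanishes at the fixed points of $\bC$ of level $c$, and that $\cL$ has degree zero on the curves of such points. By Lemma \ref{lem:weight}(1) and Step 2, this finishes the proof. Assume both statements for all lower levels. Then $\cL$ has degree zero on all invariant curves in $\bC\cap\PP(R_{<c})$.

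Let $z\notin\bX$ have level $c$. Choose an irreducible invariant surface in $U_z$, and let $S$ be the normalization of its closure. The preimage $\Delta$ of $\PP(R_{<c})$ is an ample divisor on $S$, and $\cL$ has degree zero on its components. The complement $S\setminus\Delta$ is the spectrum of a normal positively graded domain, so its Picard group is trivial (\cite[\S10]{Fo}). Thus $\cL|_S$ is given by a divisor supported on $\Delta$, and $\cL^2=\cL\cdot\Delta=0$. By the Hodge index theorem, $\cL\equiv0$ on $S$. An orbit in $S$ joins $z$ to a point of lower level, so $w_3(z)=0$.

Let $\Gamma\not\subset\bX$ be an irreducible curve of fixed points of level $c$. By Step 3 there are a smooth projective curve $\Gamma'$, a finite map $z:\Gamma'\to\Gamma$ and a map $\gamma:\Gamma'\to\bC$ with $\gamma(b)\in U_{z(b)}\setminus\{z(b)\}$ for general $b$. Resolve equivariantly the rational map $(t,b)\mapsto t\cdot\gamma(b)$ on $\PP^1\times\Gamma'$. The fiber over $b$ maps to $\PP(\CC z(b)\oplus R_{<c})$. So each fiber component maps to a point, to a fixed curve of lower level, or to an orbit closure with endpoints of level at most $c$. In each case $\cL$ has degree zero on it. The sections $t=0$ and $t=\infty$ differ numerically by fiber components. The first maps to a lower level and the second onto $\Gamma$. Hence $\cL\cdot\Gamma=0$.
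\end{proof}

\subsection{Nef cone of the space $\bM_n$}
For $n\geq4$ we deform sheaves until they can be projected. Let $Y\subset\PP^n$ be a one-dimensional scheme. Call a linear map $g$ \emph{good} for $Y$ if it is defined on $Y$, separates the components of $Y$, and embeds each of them generically. Saturated subsheaves are determined by their generic stalks, so $g_*$ then takes semistable $\cO_Y$-modules to semistable sheaves.

Let $T$ be the diagonal torus, $H=\{x_n=0\}$ and $v=[0:\dots:0:1]$. The following is a version for modules of Hartshorne's distractions \cite{Ha1}.

\begin{lemm}\label{lem:distract}
Let $\cF$ be a $T$-equivariant family of semistable sheaves over $\Gamma$, where $\Gamma$ is a point or a smooth projective curve with trivial action. Then $\cF$ deforms, through $\rho_n$-equivariant families of semistable sheaves, to a family of $\cO_Y$-modules. Here $Y$ is supported on finitely many lines $L$, and for each of them either
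\begin{enumerate}
\item $v\in L$ and $Y$ is generically reduced along $L$, or
\item $L\subset H$ and $Y$ lies, generically along $L$, in the plane spanned by $L$ and $v$.
\end{enumerate}
\end{lemm}
\begin{proof}
For $m_0\gg0$, the module $Q=\bigoplus_{m\geq m_0}p_*\cF(m)$ is flat over $\Gamma$ and is $\ZZ^{n+1}$-graded. Let $N_j$ act on elements of multidegree $\alpha$ as multiplication by $\alpha_j$. Let $u$ be a new variable of degree one. The operators
$$x_j'=x_j+uN_j\quad(j<n),\qquad x_n'=x_n$$
on $Q\otimes\CC[u]$ commute. They make it a finitely generated graded module over $\cO_\Gamma[x_0',\dots,x_n',u]$, and so define a family of sheaves on $\PP^{n+1}$. The element $u$ is a nonzerodivisor on each member, and the restriction to $u=0$ is $\cF$. For a linear form $\ell$ in $x_0,\dots,x_{n-1}$, let $\cF_\ell$ be the restriction to $u=\ell(x')$. For $\ell$ in a Zariski neighborhood of $0$, these form a flat deformation of $\cF$ by $\rho_n$-equivariant semistable sheaves.

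The family $\cF$ is supported on the coordinate lines. So for some $b$, all $(x_ix_jx_k)^b$ with distinct $i,j,k$ annihilate $Q$. If $\gamma\in Q$ has multidegree $\alpha$ and $j<n$, then
$$\prod_{a=\alpha_j}^{\alpha_j+b-1}(x_j'-au)\cdot\gamma=x_j^b\gamma.$$
Put $P_j=\prod_{|a|\leq c}(x_j-a\ell)$ for $j<n$, with $c$ large, and $P_n=x_n^b$. Applying the identity to generators of $Q$, we see that all products $P_iP_jP_k$ with distinct indices annihilate $\cF_\ell$.

Let $Y$ be the scheme defined by these products, for general $\ell$. It is supported on lines, each given by one linear factor from each of $n-1$ of the $P_j$. At a general point of such a line, $\ell$ and the two other $P_j$ are nonzero. So the ideal of $Y$ there contains the chosen linear factors with $j<n$. We are in case (2) if $P_n$ is among the chosen polynomials, and in case (1) otherwise.
\end{proof}

\begin{prop}\label{prop:picard}
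Let $n\geq3$ and $d\geq3$. If $\cL\equiv0$ on $\bM_2$, then $\cL\equiv0$ on $\bM_n$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:planar} and Proposition \ref{prop:three}, $\cL\equiv0$ on $\bP$ and on $\bM_3$. Let $n\geq4$. By the Borel fixed point theorem, each curve is algebraically equivalent to a sum of $T$-invariant curves. Such a curve is either fixed pointwise, or is the closure of a $\rho_i$-orbit with $T$-fixed endpoints.

Consider a pointwise fixed curve. After a finite extension of its function field, its generic point carries an equivariant polystable sheaf. Semistable reduction is equivariant, since it modifies a family along maximal destabilizing subsheaves. So a finite cover $\Gamma$ of the curve carries an equivariant family. Deform it to a family $\cF'$ on $Y$ by Lemma \ref{lem:distract}. The linear maps $g$ which are defined on $Y$ and keep all members of $\cF'$ semistable form an irreducible open set. This set contains the identity. It also contains a general map to a fixed plane, as such a map is good for $Y$. Hence $\Gamma$ deforms into $\bM_2$, and $\cL\cdot\Gamma=0$.

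By Lemma \ref{lem:weight}(1) and symmetry, it remains to show that $w_n(F)=0$ for each $T$-fixed $F$. Deform $F$ to a sheaf $F'$ on $Y$ by Lemma \ref{lem:distract}. Write $\CC^{n+1}=\CC^n\oplus\CC v$ and fix $\PP^3=\PP(\CC^4)\subset H$. Let $g:\CC^n\to\CC^4$ be general. For $e\in\CC^{n+1}$, let $g_e$ be the extension of $g$ with $g_e(v)=e$. Choose a finite union of lines $\Sigma\subset\PP^3$ which contains
\begin{itemize}
\item the lines $g(L)$ for $L$ of type (2), and
\item the points $g(L\cap H)$ for $L$ of type (1), and the lines joining two of them.
\end{itemize}
Then $g_e$ is good for $Y$ whenever $[e]\notin\Sigma$. As $F'$ is $\rho_n$-equivariant, we obtain a $\rho_n$-equivariant morphism
$$\psi:\PP^n\setminus\Sigma\longrightarrow\bM_n,\qquad[e]\longmapsto(g_e)_*F'.$$
Moving $g$ to the identity of $\CC^n$ shows that $\psi(v)$ and $F'$ lie in the same component of the $\rho_n$-fixed locus. So $w_n(F)=w_n(\psi(v))$.

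Take a line $l\subset\PP^3$ disjoint from $\Sigma$. Then $\psi$ is defined on the plane spanned by $l$ and $v$. Since $\psi(l)\subset\bM_3$, the bundle $\psi^*\cL$ is trivial on this plane. Hence $w_n(\psi(v))$ is a value of $w_n$ on $\bM_3$. But $\bM_3$ is connected, is fixed pointwise by $\rho_n$, and meets $\bP$. By Lemma \ref{lem:weight}(2), this value is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Proposition \ref{prop:picard}, the restriction $N^1(\bM_n)_{\mathbb Q}\to N^1(\bM_2)_{\mathbb Q}$ is injective. The classes $A$ and $B$ restrict to a basis of the target, so they are a basis of the source. By Proposition \ref{prop:rays} both are nef and neither is ample. Therefore they span the nef cone.
\end{proof}

\begin{rema}
For $\chi=1$, formula \eqref{eq:q} gives $dB\equiv\lambda(-d\cO+\cO_H)+cA$. Here $c=d(d^2-2d+4)/8$ for even $d$, and $c=(d-1)(d^2+d-4)/8$ for odd $d$. This agrees with the class computed on the plane in \cite{CC2}.
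\end{rema}

\section{The extremal contraction of $\bM_n$}

In this section $n\geq3$ and $d\geq4$. We normalize $\chi$ by \eqref{eq:normal} and study the morphism $\Phi:\bM_n\to\bN$. By \cite[\S3]{ACK}, the functor $\kappa$ has a left adjoint which recovers each $0$-regular sheaf $E$ from $\kappa(E)$. In particular, for such $E$ and all $F$,
\begin{equation}\label{eq:adj}
\Hom(E,F)=\Hom(\kappa(E),\kappa(F)).
\end{equation}
We also need a classical genus bound (cf.\ \cite{Ha2}), for which we include a proof.

\begin{lemm}\label{lem:genus}
Let $C\subset\PP^n$ be a Cohen--Macaulay curve of degree $e$. Then $\chi(\cO_C)\geq e(3-e)/2$. If $C$ does not lie in a plane, then $\chi(\cO_C)\geq(e-1)(4-e)/2$.
\end{lemm}
\begin{proof}
The algebra $\pi_*\cO_C$ is generated by the image of $\cO_{\PP^1}(-1)^{n-1}$. Let $\cA_j$ be the image of the polynomials of degree at most $j$. Then $N=\cA_1/\cA_0$ is a locally free quotient of $\cO(-1)^{n-1}$, and $\cA_j/\cA_{j-1}$ is a quotient of $\mathrm{Sym}^jN$. Let $h_j$ be its rank. We have $\sum h_j=e$, and $h_j=0$ implies $h_{j+1}=0$. Hence
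$$\chi(\cO_C)\geq\sum(1-j)h_j\geq e-\binom e2.$$
If $h_1\geq2$, the sum is at least $e-1-\binom{e-1}2$. If $N=\cO(a)$ with $a\geq0$, all graded pieces are globally generated and $\chi(\cO_C)\geq e$. Otherwise $N$ is $0$ or $\cO(-1)$, and $n-2$ independent linear forms vanish on $C$.
\end{proof}

\begin{theo}\label{thm:fibers}
Assume $\varepsilon<d/2$. The fibers of $\Phi$ with more than one point are exactly the sets
$$\{I_{Z,C}(d-2):\ Z\subset C\in|\cO_\Pi(d)|\},$$
where $\Pi$ is a plane and $Z\subset\Pi$ is a subscheme of length $\varepsilon$. Each is the bijective image of a projective space of dimension $\frac{d(d+3)}2-\varepsilon$.
\end{theo}
\begin{proof}
A proper saturated subsheaf of $\cO_C$ has slope at most $\mu(\cO_C)-\frac12$. So all the sheaves $I_{Z,C}(d-2)$ are stable. Their Kronecker module is $\kappa(I_{Z,\Pi}(d-2))$. Since $\varepsilon\leq d-2$, the sheaf $I_{Z,\Pi}(d-2)$ is $0$-regular. Hence this module determines $\Pi$ and $Z$, and $Z$ imposes independent conditions on $|\cO_\Pi(d)|$.

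Conversely, let $F\not\cong F'$ be polystable with $\Phi(F)=\Phi(F')$. As $\nu>\frac{d-2}2$, Corollary \ref{cor:kron} shows that their stable summands can be matched so as to have isomorphic Kronecker modules. By \eqref{eq:adj}, two matched summands are isomorphic if one is $0$-regular. Summands of multiplicity less than $d$ are $0$-regular by Lemma \ref{lem:h0}. So $F$ and $F'$ are stable and not $0$-regular.

Thus $H^0(F^D(1))=H^1(F(-1))^*\neq0$. A section generates a subsheaf $\cO_C\subset F^D(1)$ of slope at most $1-\nu<\frac{4-d}2$. By Lemma \ref{lem:genus}, $C$ has degree $d$ and lies in a plane. Dualizing gives $F\subset\omega_C(1)=\cO_C(d-2)$, with colength $\varepsilon$. The same argument applies to $F'$.
\end{proof}

\begin{lemm}\label{lem:half}
If $\varepsilon=d/2$, then $\Phi$ has an irreducible fiber of dimension $\frac{d(d+3)}{2}-d-1$.
\end{lemm}
\begin{proof}
Here $\nu=\frac{d-2}2$ is a positive integer. Fix a plane $\Pi$ and a line $L\not\subset\Pi$. For $C\in|\cO_\Pi(d-1)|$, the modules
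$$\kappa_1=\kappa(\cO_C(d-3))=\kappa(\cO_\Pi(d-3)),\qquad\kappa_2=\kappa(\cO_L(\nu-1))$$
are stable by Corollary \ref{cor:kron}. We claim that the fiber over $\kappa_1\oplus\kappa_2$ consists of the sheaves $\cO_C(d-3)\oplus\cO_L(\nu-1)$, which gives the stated dimension. Let $F$ lie in this fiber. Then $\kappa(F)$ contains $\kappa_1$ or $\kappa_2$.

In the first case, \eqref{eq:adj} gives a map $\cO_\Pi(d-3)\to F$ with image $\cO_C(d-3)$ for some curve $C$. It is injective on $H^0(\cO_\Pi(d-2))$, so $\deg C\geq d-1$. If $\deg C=d$, the linear forms vanishing on $\Pi$ annihilate $F$ and hence $\kappa_2$, contrary to $L\not\subset\Pi$. So $\deg C=d-1$. The quotient is then semistable with module $\kappa_2$, and it is $\cO_L(\nu-1)$ by \eqref{eq:adj}.

In the second case $\cO_L(\nu-1)\subset F$, and the quotient is semistable with module $\kappa_1$. As above it contains some $\cO_C(d-3)$ with $\deg C\geq d-1$, and so equals it.
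\end{proof}

\begin{coro}\label{cor:iso}
Let $n\geq3$ and $d\geq4$. Then $\bM_n(d,\chi)\cong\bM_n(d,\chi')$ if and only if $\chi\equiv\pm\chi'\pmod d$.
\end{coro}
\begin{proof}
The congruence is equivalent to $\varepsilon=\varepsilon'$, and it is sufficient by \S\ref{sec:det}. Suppose that the spaces are isomorphic and $\varepsilon<\varepsilon'$. By Theorem \ref{mainthm}, the isomorphism takes the ray of $B$ to that of $A'$ or $B'$. It then matches the connected components of the fibers of the corresponding morphisms.

By Theorem \ref{thm:fibers}, every positive-dimensional fiber of $\Phi$ contains rational curves and has dimension $\frac{d(d+3)}2-\varepsilon$. The fiber of the Chow morphism over a smooth plane curve is its Picard variety, which contains no rational curve. This excludes $A'$. By Theorem \ref{thm:fibers} or Lemma \ref{lem:half}, $\Phi'$ has an irreducible fiber of smaller positive dimension. This excludes $B'$.
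\end{proof}

\end{document}
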